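# Eight families exhaust the Heun potentials of the stationary Klein-Gordon equation

Claude

*Autonomous unpublished manuscript*

We determine all electrostatic potentials for which a change of variable reduces the one-dimensional stationary Klein-Gordon equation to any of the five Heun equations. They form eight families, which split into 44 types. Half of these types lie outside the usual Manning ansatz and have Coulomb singularities of fixed strength $\sqrt3/4$ or $\sqrt2/3$. For the single-confluent Heun equation, the nine known types are completed by exactly six more. The list does not grow if the transformation depends rationally on the energy and on algebraic functions of the energy. Exactly two families are solvable by hypergeometric functions, even when derivatives of these functions are admitted. One of the two contains smooth asymmetric wells and barriers, for which we give the bound-state condition and the reflection coefficient.

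## 1. Introduction

The stationary Klein-Gordon equation describes a charged spinless particle in a static field. Its exact solutions serve as reference cases for relativistic binding and scattering. Most of them are found by transforming the equation into a hypergeometric equation or one of the five Heun equations [2,3].

Tarloyan, Ishkhanyan and Ishkhanyan [1] studied the reduction to the single-confluent Heun equation under two assumptions. The coordinate transformation $z(x)$ does not depend on the energy, and the potential has a free overall strength that does not affect its shape. The derivative $z'(x)$ then has the Manning form, with zeros and poles only at the singularities of the target equation [4], and nine independent potentials result. These authors also found one hypergeometric potential of fixed strength and left open whether there are others.

Here we drop the second assumption, relax the first, and treat all five Heun equations together. We prove that there are exactly eight families of potentials, four of them not of Manning type (Section 2). We then prove that a wide class of energy-dependent transformations adds no potential (Section 3). Finally, we find all hypergeometric potentials and show that solutions containing derivatives of hypergeometric functions add none (Section 4).

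The starting point is the comparison of invariants used for the Schrödinger equation by Bose and Natanzon [5,6] and extended in [7,8]. In the Klein-Gordon equation the potential enters both linearly and quadratically. At a zero of $dx/dz$, the quadratic term has to cancel the pole of the Schwarzian derivative while the linear term stays regular. We show that this can happen in only two ways.

## 2. Heun potentials

In units $\hbar=c=1$ the equation is

$$\psi''+Q\psi=0,\qquad Q=(E-V(x))^2-m^2. \tag{1}$$

The potential is analytic, non-constant and independent of $E$. Parameters may be complex, and $m=0$ is allowed. With $\rho=dz/dx$ and $\psi=\rho^{-1/2}u(z)$ we obtain

$$u_{zz}+Iu=0,\qquad I=(E^2-m^2)f-2E\,fV+(fV^2+S), \tag{2}$$

$$f=\frac1{\rho^2},\qquad S=\frac12\{x,z\}=\frac{\rho_z^2}{4\rho^2}-\frac{\rho_{zz}}{2\rho}. \tag{3}$$

A further pre-factor does not change the invariant $I$. The equation is of Heun class [3] when

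$$I=\frac{N(z)}{P(z)^2},\qquad \deg N\le4,\quad \deg P\le4. \tag{4}$$

We regard a polynomial of degree $4-k$ as having a $k$-fold root at infinity. Zeros and poles of $I,f,fV,S$ refer to the differentials $I\,dz^2$, etc., so that regularity at infinity means $O(z^{-4})$. Condition (4) then says that $I$ has poles only at roots of $P$, of order at most twice the multiplicity. It is invariant under Möbius maps of $z$.

The root multiplicities $(1,1,1,1)$, $(1,1,2)$, $(2,2)$, $(1,3)$ and $(4)$ of $P$ give the general (G), single-confluent (C), double-confluent (D), bi-confluent (B) and tri-confluent (T) Heun equations, including their reduced forms.

**Theorem 1.** *Let an energy-independent $z(x)$ bring (1) to the form (4) for infinitely many $E$, with $N$ and $P$ depending on $E$ in any way. Then, after a Möbius map of $z$, the functions $\rho$ and $V$ are given by a row of Table 1. Conversely, each row gives (4) for all $E$ and $m$.*

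| Row | $R$ | $P$ | Condition | $V-V_0$ | G, C, D, B, T |
|---|---|---|---|---|---|
| 1 | $1$ | $p$ | $\deg p\le3$ | $V_1z+V_2z^2$ | 1, 2, 1, 2, 1 |
| 2 | $z$ | $zp$ | $\deg p\le2$ | $V_1z$ | 1, 3, 1, 2, 0 |
| 3 | $z(z-1)$ | $z(z-1)p$ | $\deg p\le1$ | $V_1z$ | 1, 2, 0, 0, 0 |
| 4 | $z^2$ | $zp$ | $\deg p\le2$ | $V_1z+V_2/z$ | 1, 2, 1, 1, 0 |
| 5 | $1$ | $p$ | $\deg p=4$ | $V_1z\pm\dfrac{p_z}{2\sqrt2}$ | 1, 1, 1, 1, 1 |
| 6 | $z(z-1)$ | $z(z-1)p$ | $\deg p=2$ | $\pm\dfrac{3p_2z^2+(2p_1-p_2)z}{2\sqrt3}$ | 1, 2, 1, 1, 0 |
| 7 | $z^2$ | $zp$ | $\deg p=3$ | $\dfrac{V_1}{z}\pm\dfrac{p_z}{2\sqrt3}$ | 1, 2, 1, 2, 1 |
| 8 | $z^2$ | $p$ | $\deg p=4$, $p_0\ne0$ | $\pm\dfrac{3p_4z^2+2p_3z}{2\sqrt3}\pm\dfrac{3p_0z^{-2}+2p_1z^{-1}}{2\sqrt3}$ | 1, 1, 1, 1, 1 |

Table 1. The eight families. The transformation is $dz/dx=P/\sqrt R$, and $p=\sum p_nz^n\not\equiv0$. The constants $V_{0,1,2}$ are arbitrary, and the signs are independent. The last column counts the types for each Heun equation.

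*Proof.* Three values of $E$ in (2) show that $f$, $fV$ and $fV^2+S$ are rational in $z$. Hence $V$ is rational. For all but finitely many $E$, the pole order of $I$ at each point is the largest of the pole orders of these three functions. Take such an $E$ for which (4) holds. Its polynomial $P$ then serves for all three functions, so each is a polynomial of degree at most four divided by $P^2$. This condition is also sufficient for (4) at all energies. In particular,

$$f=R/P^2,\qquad \deg R\le4. \tag{5}$$

The remaining conditions are local. At a given point, let $k$ be the root multiplicity of $R$ and $l\ge0$ the pole order of $V$. Note that $S$ has at most double poles.

At a root of $P$ the pole of $S$ is admissible. The conditions on $fV$ and $fV^2$ therefore reduce to

$$2l\le k. \tag{6}$$

At any other point, $fV$ and $fV^2+S$ must be regular. If $k=0$, then $S$ is regular and $l=0$. If $k>0$, move the point to infinity and put $j=1+k/2$. Then $\rho=\rho_0z^{j+1}(1+\beta/z+\dots)$, and (3) gives

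$$S=-\frac{j^2-1}{4z^2}+\frac{(j-1)\beta}{2z^3}+O(z^{-4})=-\frac{j-1}{4(j+1)}\frac{\rho_z^2}{\rho^2}+O(z^{-4}). \tag{7}$$

Thus $V^2/\rho^2+S=O(z^{-4})$ if and only if

$$V=\pm\frac12\sqrt{\frac{j-1}{j+1}}\;\rho_z+O(z^{j-2}). \tag{8}$$

Since $V$ is rational, $j$ is an integer. As $k\le4$, either $(k,j)=(2,2)$ or $(k,j)=(4,3)$. In both cases $fV=O(z^{-j-2})$ is regular.

It follows that roots of $R$ of odd multiplicity must be roots of $P$. A root of even multiplicity obeys (6) if it is a root of $P$, and (8) otherwise. We now normalize $R$ by a Möbius map and go through its root patterns.

- Four simple roots leave $V$ without poles, so $V$ is constant.
- A quadruple root gives $R=1$, and rows 1 and 5.
- A triple and a simple root give $R=z$, and row 2.
- A double and two simple roots give $R=z(z-1)$, and rows 3 and 6.
- Two double roots give $R=z^2$. Rows 4, 7 and 8 arise when two, one or none of them are roots of $P$. In row 8, condition (8) is applied at the origin through $z\to1/z$.

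The local conditions are necessary and sufficient, which completes the proof. ∎

By a type we mean a pattern of coincidences among the roots of $P$ and $R$, up to permutation. For example, in row 7 the double root of a single-confluent $P$ lies either at $z=0$ or elsewhere, which gives two types. Counting in this way gives 8, 15, 7, 10 and 4 types for the five Heun equations. Of these 44 types, 22 belong to rows 5–8.

Rows 1–4 are the Manning transformations. In the numbering of [1], row 1 contains potentials 5 and 9, row 2 contains 2, 6 and 8, row 3 contains 3 and 4, and row 4 contains 1 and 7.

In rows 5–8, condition (8) produces a Coulomb singularity

$$V\simeq\pm\frac{\sqrt{j^2-1}}{2j}\,\frac1{x-x_0}, \tag{9}$$

of strength $\sqrt3/4$ or $\sqrt2/3$. It sits at an ordinary point of the Heun equation.

For generic parameters these rows give functions $V(x)$ that do not occur in rows 1–4. To see this, note that $V$ and $(V')^2$ are rational in every reducing variable. Let $e$ be a root of $p$. Generically $V_z(e)\neq0$, and $z=e$ is the only point where $(V,(V')^2)=(V(e),0)$. This is checked by taking $V_1$ large in rows 5 and 7, $p_0$ large in row 6, and $p_2$ large in row 8. Hence $z$ is rational in $V$ and $(V')^2$, and so in any other reducing variable. The degree of $V$ is three or four in rows 5, 7 and 8, but at most two in rows 1–4. In row 6 the degree is two and $\rho$ is irrational, whereas in rows 1–4 degree two requires a rational $\rho$.

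The solution for every row is $\psi=\rho^{-1/2}u$, where $u$ solves (2), (4) with

$$N=R\left[(E-V)^2-m^2\right]+P^2S. \tag{10}$$

In the single-confluent case, use a Möbius map to make $P=z(z-1)$, and write $N=\sum N_nz^n$. Let $H_C$ solve

$$H_{zz}+\left(\frac\gamma z+\frac\delta{z-1}+\varepsilon\right)H_z+\frac{\alpha z-q}{z(z-1)}H=0.$$

Comparing the invariants at $0$, $1$ and $\infty$ gives

$$\psi=\rho^{-1/2}e^{\varepsilon z/2}z^{\gamma/2}(z-1)^{\delta/2}H_C(z), \tag{11}$$

$$\begin{gathered}\varepsilon^2=-4N_4,\qquad \gamma(2-\gamma)=4N(0),\qquad \delta(2-\delta)=4N(1),\\ \alpha=N_3+2N_4+\tfrac12\varepsilon(\gamma+\delta),\qquad q=N_1+2N_0+\tfrac12\gamma(\varepsilon-\delta).\end{gathered} \tag{12}$$

Several of the additional potentials are explicit in $x$. The choices $p=z^4$ in row 5 and $p=z^3$ in row 7 give the tri-confluent potentials

$$V=V_0+\frac{V_1}{x^{1/3}}\pm\frac{\sqrt2}{3x},\qquad V=V_0+V_1\sqrt x\pm\frac{\sqrt3}{4x}. \tag{13}$$

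Up to a Möbius map, row 7 also contains the five-parametric single-confluent potential

$$V=V_0-\frac1{\sqrt3\,\sigma}\left(\frac1{z-1}+\frac{3/2}{(z-1)^2}\right)+\frac{V_1}{z-b},\qquad z=-W\!\left(-e^{-(x-x_0)/\sigma}\right). \tag{14}$$

Here $W$ is the Lambert function and $b\ne0,1$. The singularities of the Heun equation are $0,b,\infty$. For $V_1=0$, (14) is the conditionally integrable potential of [1].

## 3. Energy-dependent transformations

We now let $z(x,E)$ be rational in $E$ and in finitely many algebraic functions of $E$, such as $\sqrt{E^2-m^2}$. Its coefficients are arbitrary analytic functions of $x$ in a disc, and $z_x\not\equiv0$. The coefficients of $N$ and $P$ are algebraic in $E$. We say that (4) is of hypergeometric class if it can be written with $\deg P\le3$ and $\deg N\le2$.

**Theorem 2.** *If such a transformation reduces (1) to the Heun class, then so does some energy-independent transformation. Hence $V$ belongs to Table 1. The same reduction statement holds for the hypergeometric class.*

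*Proof.* Choose a compact Riemann surface $\mathcal C$ over the $E$-sphere on which all the algebraic functions involved, including the poles of $I$, are single-valued. The reduction is expressed by

$$z_x^2\,I(z;E)+\tfrac12\{z,x\}=Q. \tag{15}$$

For generic $x$, the zeros and poles of a meromorphic function of $(x,E)$ lie on *fixed* curves $E=\text{const}$ or on *moving* curves $x=\xi(E)$. We use two facts.

(i) A logarithmic derivative $h_x/h$ has no fixed poles. Indeed, $h=t^n(a(x)+O(t))$ with $a\not\equiv0$ in a local coordinate $t$ on $\mathcal C$. In particular, $\{z,x\}$ has no fixed poles.

(ii) A function with neither fixed nor moving poles is independent of $E$, because $\mathcal C$ is compact.

At a generic point of a moving curve, let $z$ take its value with multiplicity $k$ as a function of $x$. The Schwarzian is regular for $k=1$. For $k>1$ it has a double pole with coefficient $(1-k^2)/2$. Since $Q$ is regular, (15) forces $k=1$ unless $z$ equals a pole of $I$ along the curve.

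In that event we call the pole *attained*. If its order is $d$, then $z_x^2I$ has a pole of order $k(d-2)+2$. Cancellation in (15) requires $d=2$, $k\ge2$ and exponent difference $1/k$.

If no pole is attained, $\{z,x\}$ is independent of $E$ by (i) and (ii). Then $z$ is a Möbius function of an energy-independent variable, and we are done.

Suppose that some pole is attained, so that $z$ depends on $E$. An invariant cannot have a double pole as its only singularity, so $I$ has four, three or two poles. We normalize their positions by a Möbius map.

*Four poles, at $0,1,a,\infty$.* Put $F=z_x^2/[z(z-1)(z-a)]$. On a moving curve over any of the four poles, $F$ has order $k-2\ge0$. Moreover,

$$F=\frac{z_x}{z-a}\left(\frac{z_x}{z-1}-\frac{z_x}{z}\right),\qquad (a-1)F=\frac{z_x}{z}\left(\frac{z_x}{z-a}-\frac{z_x}{z-1}\right). \tag{16}$$

By (i) and (ii), both $F$ and $a$ are independent of $E$. For generic $x$, the function $z$ takes each of the four values somewhere on $\mathcal C$. It cannot do so on a fixed curve, where $F$ would then vanish. Thus all four poles are attained, and $k=2$ at each.

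With $y=\int\sqrt F\,dx$, the variable $z$ is an elliptic function of $y+c(E)$. The invariant in the variable $y$ is elliptic and has no poles, so it is constant in $y$. The energy-independent variable $y$ is the required one.

*Three poles, at $0,1,\infty$.* If all are attained, $I$ is a hypergeometric invariant with constant exponent differences. Then $z_x^2I$ is a quadratic form with constant coefficients in $z_x/z$ and $z_x/(z-1)$. The left side of (15) has no fixed pole, whereas $Q$ has one at $E=\infty$. This is a contradiction.

We may therefore assume that $\infty$ is not attained. Apply the preceding argument to $F=(z_x/z)\cdot z_x/(z-1)$. It shows that $F$ is independent of $E$, and that $0$ and $1$ are attained with $k=2$. Hence $z=\cosh^2[(X+c(E))/2]$, where $X=\int\sqrt F\,dx$.

The pole of $I$ at infinity has order at most four. The invariant in the variable $X$ is therefore a polynomial in $z$ of degree at most two. In the variable $y=e^X$ it becomes a quartic divided by $y^4$, which is of the form (4). For a hypergeometric target, the invariant in $X$ is constant.

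*Two poles, at $0$ and $\infty$, with $0$ attained.* Here

$$I=\frac{1-k^{-2}}{4z^2}+\frac{B(z)}z,\qquad b=\deg B\le3, \tag{17}$$

and $b\le1$ for a hypergeometric target. The argument at $E=\infty$ shows that $B\not\equiv0$. So $\infty$ is irregular and is not attained.

The function $z_x^k/z^{k-1}$ has no moving zeros or poles. By (i) and (ii), applied to its logarithmic derivative, it is a function of $x$ times a function of $E$. Integration gives $z=h(E)\,(y(x)+c(E))^k$. The function $c$ is not constant, because $0$ is attained. The invariant in the variable $y$ is

$$J=k^2h\,(y+c)^{k-2}B\!\left(h(y+c)^k\right)=\sum_{r=0}^na_r(E)\,y^r,\qquad n=k-2+kb. \tag{18}$$

By (2), every $a_r$ is a polynomial in $E$ of degree at most two.

Let $n\ge1$. The roots of $J$ consist of the point $-c$, taken $k-2$ times, and $b$ regular $k$-gons centred at $-c$. Hence $c=a_{n-1}/(na_n)$ is a non-constant rational function of $E$, and it has a pole. Let $t$ be a local coordinate on the $E$-sphere at that pole.

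Two vertices $v,v'$ of one polygon satisfy $(\omega-1)c=v'-\omega v$, where $\omega^k=1$ and $\omega\neq1$. So at least $k-1$ vertices of each polygon have modulus at least $\text{const}/|t|$. On the other hand, Landau's inequality gives

$$\prod_{\text{roots}}\max(1,|v|)\le\Big(\sum_r|a_r/a_n|^2\Big)^{1/2}=O(|t|^{-2}). \tag{19}$$

Therefore $k-2+(k-1)b\le2$. This leaves $k=2$ with $b\le2$, and $k=3,4$ with $b=0$. In all these cases $n\le4$, and $n\le2$ if $b\le1$. Thus $y$ gives the required reduction, with $P=1$. ∎

## 4. Hypergeometric sub-potentials

For the hypergeometric class the proof of Theorem 1 applies with a cubic $P$ and a quadratic $R$. A non-constant potential requires $R$ to have a double root, so we may take $R=1$. This root either is or is not a root of $P$, which gives the two rows of Table 2.

| Row | $dz/dx=P$ | $V-V_0$ | Members |
|---|---|---|---|
| I | $\deg P\le2$ | $V_1z$ | linear, exponential, Coulomb, Hulthén, Woods-Saxon |
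| II | $\kappa(z^3+b_1z+b_0)$, $\kappa\ne0$ | $\pm\frac{\sqrt3}2\kappa z^2$ | simple roots: Gauss; double root: Kummer; triple root: Weber |

Table 2. All hypergeometric potentials.

Row I is classical. In row II, a double root gives the Lambert potential of [1], and a triple root gives $V=V_0\pm\sqrt3/(4x)$. For distinct roots $e_1,e_2,e_3$, whose sum is zero, we have

$$V=V_0\pm\frac{\sqrt3}2\kappa z^2,\qquad x-x_0=\sum_{r=1}^3\frac{\log(z-e_r)}{P_z(e_r)}. \tag{20}$$

The exponents of $\psi$ at $e_r$ are $\pm\alpha_r$, where $\alpha_r^2=[m^2-(E-V(e_r))^2]/P_z(e_r)^2$. At infinity $\psi$ behaves as $z^{-1/2}$ or $z^{-3/2}$. Consequently,

$$\psi=(z-e_3)^{-1/2}\zeta^{\alpha_1}(1-\zeta)^{\alpha_2}\,{}_2F_1\!\left(\tfrac12+\alpha_1+\alpha_2+\alpha_3,\ \tfrac12+\alpha_1+\alpha_2-\alpha_3;\ 1+2\alpha_1;\ \zeta\right), \tag{21}$$

where $\zeta=(z-e_1)(e_2-e_3)/[(z-e_3)(e_2-e_1)]$.

Take $\kappa>0$, $e_1<0<e_2<e_3$ and $e_1<z<e_2$. Then $x$ covers the real line, and (20) is a smooth asymmetric well or barrier with its extremum at $z=0$. Row I contains no such potential, because its members obey an autonomous first-order equation and are monotonic.

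For $\alpha_1,\alpha_2>0$, the solution (21) decays as $x\to-\infty$. By the Gauss connection formula, it also decays as $x\to+\infty$ exactly when the series terminates. The real bound-state energies are thus the solutions of

$$\alpha_3=\alpha_1+\alpha_2+n+\tfrac12,\qquad n=0,1,2,\dots,\quad \alpha_3>0. \tag{22}$$

For scattering states, put $\alpha_r=ia_r$ for $r=1,2$, where $a_r$ is real and has the sign of $E-V(e_r)$. The same connection formula, together with $\Gamma(\frac12+s)\Gamma(\frac12-s)=\pi/\cos\pi s$, gives the reflection coefficient

$$\mathcal R=\frac{\cosh2\pi(a_1-a_2)+\cos2\pi\alpha_3}{\cosh2\pi(a_1+a_2)+\cos2\pi\alpha_3}. \tag{23}$$

For the Schrödinger equation, further potentials become solvable when the solution may contain the derivative of a hypergeometric function. The potential $1/\sqrt x$ is an example [9]. This does not happen for (1).

**Theorem 3.** *Let $z(x)$ be energy-independent. Suppose that for uncountably many $E$ the general solution of (1) is*

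$$\psi=\varphi(x)\left[A_0(z)u+A_1(z)u_z\right], \tag{24}$$

*where $A_0,A_1$ are rational and $u$ is the general solution of an equation of hypergeometric class. The functions $\varphi,A_0,A_1$ and this equation may depend on $E$ in any way. Then $V$ belongs to Table 2.*

*Proof.* The bracket in (24) obeys a second-order equation with rational coefficients, whose invariant is $I$. Hence $f$ and $V$ are rational, as before.

The passage from $u$ to the bracket is invertible and has rational coefficients. It preserves regular singularity, and it preserves the exponential factors at an irregular point. So at a $d$-fold root of the cubic $P$ of the target equation, $I$ has a pole of order at most $2d$. At every other point the ratio of two solutions is meromorphic. We call a point with this property *apparent*, and we prove the following statement.

> (∗) If a point is apparent for uncountably many $E$, then $f$ has there a zero of even order $2j-2\ge0$. If $j=1$, then $V$ is regular there. If $j=2$, then either $V$ is regular, or $(x-x_0)V=g+\sum_{n\ge1}c_n(x-x_0)^{n/2}$ with $g\ne0$, $c_1=0$, and at least one of $g^2=3/16$, $c_3=0$.

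At such a point $f$, $fV$ and $fV^2$ have at most double poles. A double pole of $f$ makes the squared exponent difference a non-constant polynomial in $E$, so the point is apparent for only countably many $E$. If $f$ has odd order $k$, then $fV^2$ and $fV$ have at most simple poles. The exponent difference is then $1+k/2$, which is not an integer.

Hence $k=2j-2\ge0$. With $X=x-x_0$ and the local coordinate $t=X^{1/j}$, equation (1) reads

$$X^2\psi''+\Big[\big(EX-g-\textstyle\sum_{n\ge1}c_nt^n\big)^2-m^2X^2\Big]\psi=0. \tag{25}$$

Its exponents in $X$ are $(1\pm\nu)/2$, where $\nu^2=1-4g^2$. The number $L=j\nu$ must be a positive integer.

The Frobenius series for the smaller exponent is free of logarithms exactly when a certain polynomial $\Omega(E,m,c_1,c_2,\dots)$ vanishes. This polynomial is homogeneous of weight $L$, if $E$ and $m$ have weight $j$ and $c_n$ has weight $n$. It must vanish identically in $E$.

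*Integer $\nu$.* The coefficient of $E^\nu$ in $\Omega$ is the obstruction for the model equation $\psi''+(E-g/X)^2\psi=0$. Substituting $\psi=X^se^{iEX}\sum h_nX^n$ with $s=(1-\nu)/2$ gives

$$n(n-\nu)h_n=2E\,[g-i(n-1+s)]\,h_{n-1}.$$

The obstruction vanishes only if $g=i(n-1+s)$ for some $1\le n\le\nu$. This implies $\nu^2-1\le(\nu-1)^2$, so $\nu=1$ and $g=0$. For $j=1$, the potential is then regular. For $j=2$ we have $\Omega\propto c_1^2$, so $c_1=0$ and $V$ is again regular.

*The case $j=2$ with odd $L$.* For $L=1$ we have $g^2=3/16$ and $\Omega\propto gc_1$, so $c_1=0$.

Let $L\ge3$. The coefficient of $E^{(L-1)/2}$ in $\Omega$ is a multiple of $c_1$. Once $c_1=0$, the coefficient of $E^{(L-3)/2}$ is a multiple of $c_3$. We show that neither multiplier is zero.

By the symmetry $(E,V)\to(-E,-V)$ we may take $g=i\lambda$, with $\lambda>0$ and $4\lambda^2=\nu^2-1$. By homogeneity we may take $E=i$. The model equation becomes $\psi''=\eta^2\psi$ with $\eta=\lambda/X-1$. For its solution $\psi_0=X^{(1-\nu)/2}(1+O(X))$, write

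$$\psi_0^2=X^{1-\nu}\sum_{r\ge0}\beta_rX^r,\qquad \eta\psi_0^2=X^{-\nu}\sum_{r\ge0}D_rX^r,\qquad D_r=\lambda\beta_r-\beta_{r-1}.$$

The first-order correction $\psi_1$ due to $c_n$ satisfies

$$(\psi_0\psi_1'-\psi_0'\psi_1)'=\text{const}\cdot X^{n/2-1}\eta\psi_0^2$$

with a non-zero constant. If the multiplier of $c_n$ vanished, $\psi_1$ would be free of logarithms, and the right side would have no $X^{-1}$ term. This would mean $D_{\nu-n/2}=0$. It therefore suffices to prove that $D_r>0$ for $0\le r\le\nu-\frac12$.

The identity $(\psi_0^2)'''=4\eta(\eta\psi_0^2)'$ gives, with $\mu=\nu-r$ and $D_{-1}=0$,

$$\mu(\mu^2-1)\beta_r=4\lambda\mu D_r-4(\mu+1)D_{r-1}. \tag{26}$$

Eliminating $\beta_r$, we find

$$\mu(\nu^2-\mu^2)D_r=(\mu+1)\left[\mu(\mu-1)\beta_{r-1}+4\lambda D_{r-1}\right]. \tag{27}$$

Start from $\beta_0=1$ and $D_0=\lambda$. Equation (27) and $\lambda\beta_r=D_r+\beta_{r-1}$ show inductively that $D_r,\beta_r>0$ as long as $\mu\ge3/2$.

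At $\mu=1/2$, the bracket in (27) is $4\lambda D_{r-1}-\beta_{r-1}/4$. Equation (26) at the preceding index gives $\beta_{r-1}\le\frac{16}5\lambda D_{r-1}$, so this bracket is positive too. This proves (∗).

To finish, note that the three coefficients in (2) have finitely many poles. After discarding countably many energies, we can choose an $E$ satisfying (24) at which no pole order drops, and at which every apparent point obeys (∗). With the corresponding cubic $P$, we have $f=R/P^2$ with $\deg R\le2$, and (6) holds at the roots of $P$.

By (6) and (∗), a pole of $V$ must be a double root of $R$. So we may take $R=1$. If infinity is a root of $P$, we obtain row I.

Otherwise, after a shift of $z$, we have $P=\kappa(z^3+b_1z+b_0)$ and $V=V_0+V_1z+V_2z^2$. Near infinity,

$$x-x_0=-\frac1{2\kappa z^2}\left(1-\frac{b_1}{2z^2}-\frac{2b_0}{5z^3}+\dots\right). \tag{28}$$

Thus $g=-V_2/(2\kappa)$, and $c_1=0$ means $V_1=0$. The alternative $g^2=3/16$ is row II. The alternative $c_3=0$ means $b_0=0$. In that case $y=z^2$ obeys $y'=2\kappa y(y+b_1)$ and $V=V_0+V_2y$, which is row I. ∎

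## Discussion

For the Schrödinger equation, the energy-independent reductions to the hypergeometric and Heun classes are described in [6–8], and those of Manning type in [4,10]. Cancelling a pole of the Schwarzian by a term of fixed strength is the mechanism behind conditionally solvable potentials such as Stillinger's [11]. The requirement that logarithms be absent at all energies goes back to Duistermaat and Grünbaum [12]. Combot [13] treated energy-dependent hypergeometric transformations for rational Schrödinger potentials. The use of logarithmic derivatives in Section 3 is modelled on the proof of the Mason-Stothers theorem.

For the Klein-Gordon equation the closest work is [1], which contains the nine single-confluent Manning types and the Kummer member of row II. A later paper by Ishkhanyan and Krainov [14] concerns the general Heun equation. We cite it from memory and have not been able to consult it. We therefore claim no novelty for rows 1–4, and isolated members of the other rows may also have appeared. The contribution of the present paper is the determination of rows 5–8 and the three completeness theorems. These complement non-solvability results for individual potentials, such as [15].

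The Klein-Gordon classification is more rigid than its Schrödinger counterpart. There, the polynomial $R$ is arbitrary. Here, a root of $R$ away from the singularities must be double or quadruple, and it fixes the two leading terms of the potential. The mass does not enter these conditions, so every potential in Table 1 is solvable for all masses.

The theorems do not cover solutions that combine a Heun function with its derivative. Nor do they cover transformations that are transcendental in $E$, those whose branch points in $E$ move with $x$, or an energy-dependent $z$ in (24). Conditions (6) and (8) do extend unchanged to target equations with any number of singularities, where larger values of $j$ become possible.
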